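\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lw}{\mathcal{L}_{\boldsymbol{w}}}
\newcommand{\eone}{\boldsymbol{e}_1}

\title{\large An elementary proof of eigenvector localization in the heavy-tailed random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
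Consider the Laplacian with positive i.i.d.\ conductances in a large box of $\Z^d$, $d\geq 2$, with zero Dirichlet condition.
Flegel proved that its principal eigenvector almost surely concentrates in one site if the law of the conductances is sufficiently regular near zero and has tail index $\gamma<1/4$.
We give a short and self-contained proof of this theorem.
It rests on three elementary probability estimates, one deterministic path argument and the eigenvalue equation, and it needs neither percolation theory nor extreme value theory.
The proof also improves the rate of concentration, removes a hypothesis in the case $\gamma=0$, and extends in a few lines to higher eigenvectors.
\end{abstract}

\tableofcontents

\section{Introduction}
When small conductances are frequent enough, the bottom of the Dirichlet spectrum in the random conductance model is governed by single sites that are almost cut off from the lattice.
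The relevant parameter is the index $\gamma$ of the lower tail of the conductances.
For $\gamma>1/4$ and conductances with finite mean, the first Dirichlet eigenvectors homogenize \cite{FHS,NSS}.
For $\gamma<1/4$, Flegel \cite[Theorem 1.8]{Flegel} showed under regularity assumptions that the principal eigenvector concentrates in the site whose incident conductances have the smallest sum.
The purpose of this paper is to give a much simpler proof of her theorem.

Sections \ref{subsec:model} and \ref{subsec:results} contain the notation and the statements.
Section \ref{subsec:literature} relates the proof to earlier work and Section \ref{subsec:survey} outlines it.
All probability estimates are in Section \ref{sec:BC}.
In Section \ref{sec:path} we prove a deterministic Poincar\'e inequality, and in Section \ref{sec:loc} we deduce localization.

\subsection{Model and main objects}\label{subsec:model}
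Let $d\geq 2$ and write $x\sim y$ for nearest neighbors in $\Z^d$.
The undirected nearest-neighbor edges $e=\{x,y\}$ carry i.i.d.\ conductances $w_e=w_{xy}\in(0,\infty)$.
We write $w$ for a generic conductance and $F(u)=\Pr[w\leq u]$.
The \emph{local speed measure} is
\[
 \pi_x=\sum_{y\colon y\sim x}w_{xy}\qquad(x\in\Z^d),
\]
and $F_\pi$ is the distribution function of $\pi_0$.
For finitely supported $f\colon\Z^d\to\R$ and $e=\{x,y\}$, put $|\mathrm{d}f(e)|=|f(x)-f(y)|$.
The Laplacian and its Dirichlet energy are
\[
 (\Lw f)(x)=\sum_{y\colon y\sim x}w_{xy}\bigl(f(y)-f(x)\bigr),\qquad
 \En(f)=\langle f,-\Lw f\rangle=\sum_e w_e\,|\mathrm{d}f(e)|^2 .
\]

Let $B_n=[-n,n]^d\cap\Z^d$.
Denote by $\lambda_1^{(n)}\leq\lambda_2^{(n)}\leq\ldots$ the eigenvalues of $-\Lw$ in $B_n$ with zero Dirichlet condition, and by $\psi_1^{(n)},\psi_2^{(n)},\ldots$ corresponding real orthonormal eigenvectors, extended by zero outside $B_n$.
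Each of these eigenpairs $(\lambda,\psi)$ satisfies $\En(\psi)=\lambda$ and
\begin{equation}\label{equ:eigen}
 (\pi_x-\lambda)\,\psi(x)=\sum_{y\colon y\sim x}w_{xy}\,\psi(y)\qquad(x\in B_n).
\end{equation}
We choose $\psi_1^{(n)}\geq0$, as the Perron--Frobenius theorem allows. This only fixes a sign and plays no role in the estimates.

Let $z_{(j,n)}$ be the site of $B_n$ with the $j$th smallest value of $\pi$, and let $z_n=z_{(1,n)}$.
If $F$ is continuous, there are $\Pr$-a.s.\ no ties, because for $x\neq y$ some conductance enters $\pi_x$ but not $\pi_y$.
Inserting the indicator function of $z_n$ into the Rayleigh--Ritz formula gives
\begin{equation}\label{equ:upper}
 \lambda_1^{(n)}\leq\pi_{z_n}.
\end{equation}

\subsection{Main results}\label{subsec:results}
\begin{ass}\label{ass:F}
The function $F$ is continuous and has the following properties.
\begin{enumerate}[label=(\alph*)]
 \item It varies regularly at zero with index $\gamma\in[0,1/4)$. That is, $F>0$ on $(0,\infty)$ and $F(bu)/F(u)\to b^\gamma$ as $u\downarrow0$, for every $b>0$.
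 \item For some $a^\ast>0$ we have $F(bu)\geq bF(u)$ whenever $0\leq u\leq a^\ast$ and $0\leq b\leq1$.
\end{enumerate}
\end{ass}

\begin{thm}[Localization of the principal Dirichlet eigenvector]\label{thm:Loc}
Let Assumption \ref{ass:F} hold and let $\eps\in(0,1)$ satisfy $2\gamma(2+\eps)<1$.
Then $\Pr$-a.s.\ for all large $n$
\[
 \psi_1^{(n)}(z_n)^2\geq1-n^{-\eps}.
\]
In particular, $\psi_1^{(n)}(z_n)\to1$ almost surely.
\end{thm}

\begin{remark}
Theorem \ref{thm:Loc} contains \cite[Theorem 1.8]{Flegel}.
The bound stated there is $1-n^{-\eps_1/4}$, where $\eps_1\in(0,1)$ is subject to $1/(2\gamma)>2+\eps_1$ if $\gamma>0$, and to an additional monotonicity hypothesis on the quantiles of $F$ if $\gamma=0$.
In both cases we may take $\eps=\eps_1$, and the additional hypothesis is not needed.
\end{remark}

As a consequence, the principal eigenvalue is subdiffusive and asymptotic to the minimum of $\pi$, cf.\ \cite[Corollary 1.10]{Flegel}.

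\begin{cor}\label{cor:EigVal}
In the setting of Theorem \ref{thm:Loc}, $\Pr$-a.s.\ for all large $n$
\[
 \bigl(1-2n^{-\eps/2}\bigr)\,\pi_{z_n}\leq\lambda_1^{(n)}\leq\pi_{z_n}\leq n^{-2-\eps}.
\]
\end{cor}

The same proof gives the main theorem of the sequel \cite{Flegel2}, again with better rates.

\begin{thm}[Higher eigenvectors]\label{thm:higher}
In the setting of Theorem \ref{thm:Loc}, fix $m\in\N$. Then $\Pr$-a.s.\ for all large $n$
\[
 \psi_m^{(n)}\bigl(z_{(m,n)}\bigr)^2\geq1-n^{-\eps}
 \qquad\text{and}\qquad
 1-2n^{-\eps/2}\leq\frac{\lambda_m^{(n)}}{\pi_{z_{(m,n)}}}\leq1 .
\]
\end{thm}

We prove these three statements in Sections \ref{subsec:ProofLoc}, \ref{subsec:ProofCor} and \ref{subsec:ProofHigher}, respectively.
The paper \cite{Flegel} also contains eigenvalue bounds for more general $F$ and a limit law for the rescaled eigenvalue. We neither use nor reprove those results.

\subsection{Comparison with former results}\label{subsec:literature}
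The only earlier proof of the localization theorem known to us is the one in \cite{Flegel}.
The sequel \cite{Flegel2} builds on its lemmas and adds an induction based on the Bauer--Fike theorem.
We keep Flegel's plan, which is to confine the eigenvector to a set of isolated traps and then to single out $z_n$ by a gap between the smallest values of $\pi$.
Each of the three main steps in her proof is replaced by a shorter argument.
\begin{enumerate}
 \item \emph{Mass outside the traps.}
 Sections 3 and 4 of \cite{Flegel} use a density estimate \cite{BKM} and an isoperimetric inequality \cite{BBHK} for the infinite percolation cluster.
 They then map the holes injectively into this cluster and construct detours in a second, $n$-dependent cluster.
 All of this is replaced by Proposition \ref{prop:path}, which applies the pigeonhole principle twice in cubes of fixed size.
 \item \emph{The gap.}
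 Lemma 5.10 of \cite{Flegel} is obtained from a decomposition of the lattice into independent blocks, the spacings of exponential order statistics and a case analysis of records.
 We use one union bound over pairs of sites, see Lemma \ref{lem:BC}\,\ref{item:gap}.
 \item \emph{Mass on the competing traps.}
 Lemma 5.6 of \cite{Flegel} moves mass between two sites in the variational problem and needs a nonnegative eigenvector.
 We read the required bound off \eqref{equ:eigen}, as in the usual proof of Gershgorin's circle theorem.
 This is why higher eigenvectors need no new tool.
\end{enumerate}

Several other ingredients are not new.
Lemma \ref{lem:F}\,\ref{item:Potter} is a form of Potter's bound \cite[Theorem 1.5.6]{BGT}, and Lemma \ref{lem:F}\,\ref{item:Fpi} is \cite[Lemma 5.7]{Flegel}.
Parts \ref{item:deep} and \ref{item:few} of Lemma \ref{lem:BC} are variants of \cite[Lemma 2.6, Corollary 2.4]{Flegel}.
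We include all their proofs.
The closest precursor of Proposition \ref{prop:path} is the spectral gap estimate of Fontes and Mathieu \cite[Section 3.4]{FM} for a related model on the torus.
They use paths that stay in strips of bounded width and, away from their endpoints, avoid all rates below a small negative power of the side length. We borrow this idea.
The fact that it takes $4d-2$ small conductances to isolate an edge is exploited in \cite{BKM}.
Surrounding sites by circuits or shells of good edges, and counting edge-disjoint paths, are classical devices of first-passage percolation \cite{CD,Kesten}.

\subsection{Survey on the proof}\label{subsec:survey}
In a box of size $N$ we work with three levels
\[
 a,\qquad s=N^{\sigma}a,\qquad t=N^2s,
\]
where $a$ is slightly above the minimum of $\pi$ and $\sigma$ is slightly above $\eps$.
A \emph{trap} is a site whose $2d$ incident conductances are all at most $s$.

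For orientation, take $F(u)=u^\gamma$ near zero, so that $a$ is roughly $N^{-1/(2\gamma)}$.
Since $\gamma<1/4$, even $t$ can be kept below a negative power of $N$.
Conductances below $t$ are therefore so rare that every site is surrounded by a shell of bounded radius without any of them.
These shells link up to chains that lead out of the box.
Conductances below $s$ are rarer still, and they separate a site from its shell only if the site is a trap.
This gives a Poincar\'e inequality outside the traps with a constant of order $1/s+N^2/t=2/s$.
The principal eigenvector has energy at most $a$, so its mass outside the traps is $O(a/s)=O(N^{-\sigma})$.
Equation \eqref{equ:eigen} carries this bound over, with a small loss, to all traps except $z_n$.

\section{Borel--Cantelli arguments}\label{sec:BC}
In this section Assumption \ref{ass:F} is in force and $\eps$ is as in Theorem \ref{thm:Loc}.
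The letter $C$ stands for finite deterministic constants that may depend on $d$, $F$ and the fixed parameters, but not on the size of the box.

\begin{lem}\label{lem:F}
\begin{enumerate}[label=(\roman*)]
 \item\label{item:Potter} For each $q>\gamma$ there is $C$ such that $F(bu)\leq Cb^qF(u)$ for all $u>0$ and $b\geq1$.
 \item\label{item:Fpi} $F_\pi(bu)\geq b^{2d}F_\pi(u)$ for all $0<u\leq a^\ast$ and $0<b\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $u_0>0$ such that $F(v)\leq2^qF(v/2)$ for $v\leq u_0$.
Halving $\lceil\log_2b\rceil$ times takes $\min(bu,u_0)$ to a number that is at most $u$. Hence
\[
 F(u_0)\,F(bu)\leq F\bigl(\min(bu,u_0)\bigr)\leq(2b)^qF(u).
\]

(ii) If $Y\geq0$ is independent of $w$, then
\[
 \Pr[w/b+Y\leq u]=\E\bigl[F\bigl(b(u-Y)^+\bigr)\bigr]\geq b\,\E\bigl[F\bigl((u-Y)^+\bigr)\bigr]=b\,\Pr[w+Y\leq u].
\]
Dividing the $2d$ summands of $\pi_0$ by $b$ one at a time, we get $\Pr[\pi_0/b\leq u]\geq b^{2d}\,\Pr[\pi_0\leq u]$.
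\end{proof}

We now fix the parameters.
Choose $\sigma\in(\eps,1)$ and $q>\gamma$ with $(2+\sigma)q<1/2$.
Then $\sigma q<1/6$, because $3\sigma<2+\sigma$.
So we can choose $\eta>0$ and then an integer $k\geq 2$ with
\begin{equation}\label{equ:param}
 6\eta<\sigma-\eps,\qquad \sigma q+2\eta\leq\tfrac16,\qquad(2+\sigma)q+2\eta\leq\tfrac12,\qquad k\eta>d .
\end{equation}
Let $N$ run through the dyadic numbers $2,4,8,\ldots$.
Since $F_\pi$ is continuous, we can define positive numbers $a,s,t,\theta$, which depend on $N$, by
\begin{equation}\label{equ:levels}
 F_\pi(a)=N^{\eta-d},\qquad s=N^\sigma a,\qquad t=N^2s,\qquad\theta=N^{-3\eta}.
\end{equation}
From $F(a/(2d))^{2d}\leq F_\pi(a)$ we get $F(a/(2d))\leq N^{\eta-1/2}$.
Lemma \ref{lem:F}\,\ref{item:Potter} and \eqref{equ:param} therefore give
\begin{equation}\label{equ:Fst}
 F(s)\leq CN^{-1/3-\eta}\qquad\text{and}\qquad F(t)\leq CN^{-\eta}.
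\end{equation}
As $F>0$ on $(0,\infty)$, it follows that $t\to0$, and hence $a\to0$, as $N\to\infty$.

For $y\in\Z^d$ let $Q_y=y+B_{2k}$.
We say that a set of sites contains an edge if it contains both endpoints.
Let $M$ be the number of edges in $Q_0$. It does not depend on $N$.

\begin{lem}\label{lem:BC}
$\Pr$-a.s.\ the following statements hold for all large dyadic $N$.
\begin{enumerate}[label=(\roman*)]
 \item\label{item:deep} Some site $z\in B_{N/2}$ satisfies $\pi_z\leq a$.
 \item\label{item:gap} If $z,x\in B_N$ are distinct and not neighbors, and if $\pi_z\leq\min(a,\pi_x)$, then $\pi_x>(1+\theta)\pi_z$.
 \item\label{item:few} Each cube $Q_y$ with $y\in B_N$ contains fewer than $4d-2$ edges with $w_e\leq s$ and fewer than $k$ edges with $w_e\leq t$.
\end{enumerate}
\end{lem}
\begin{proof}
We show that each statement fails with probability $O(N^{-c})$ for some $c>0$.
This is summable over dyadic $N$, so the Borel--Cantelli lemma then gives the claim.

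(i) At least $N^d/2$ sites of $B_{N/2}$ have an even coordinate sum.
No two of them share an edge, so their values of $\pi$ are independent.
The probability of failure is thus at most $(1-N^{\eta-d})^{N^d/2}\leq\exp(-N^\eta/2)$.

(ii) Let $N$ be so large that $2a\leq a^\ast$.
For $0<u\leq a$, the continuity of $F_\pi$ and Lemma \ref{lem:F}\,\ref{item:Fpi} give
\[
 \Pr\bigl[u\leq\pi_x\leq(1+\theta)u\bigr]\leq\bigl((1+\theta)^{2d}-1\bigr)F_\pi(u)\leq4^d\,\theta\,F_\pi(a).
\]
If $z$ and $x$ are distinct and not neighbors, then $\pi_z$ and $\pi_x$ are independent.
Conditioning on $\pi_z=u$, we see that the pair $(z,x)$ violates the statement with probability at most $4^d\theta F_\pi(a)^2$.
Summing over the pairs bounds the probability of failure by
\[
 |B_N|^2\,4^d\,\theta\,F_\pi(a)^2\leq CN^{2d}N^{-3\eta}N^{2\eta-2d}=CN^{-\eta}.
\]

(iii) By a union bound over $y$ and over the sets of edges in $Q_y$, and by \eqref{equ:Fst}, the probability of failure is at most
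\[
 |B_N|\,2^M\bigl(F(s)^{4d-2}+F(t)^k\bigr)\leq C\bigl(N^{d-(4d-2)(1/3+\eta)}+N^{d-k\eta}\bigr).
\]
Both exponents are negative, since $4d-2\geq3d$ and $k\eta>d$.
\end{proof}

\section{Path argument}\label{sec:path}
This section is deterministic. The integer $k\geq2$, the cubes $Q_y$ and the number $M$ are as above.

\begin{prop}[Poincar\'e inequality outside the traps]\label{prop:path}
Let $n\geq1$ and $s,t>0$.
Suppose that each cube $Q_y$ with $y\in B_n$ contains fewer than $4d-2$ edges with $w_e\leq s$ and fewer than $k$ edges with $w_e\leq t$.
Let
\[
 T=\{x\in B_n\colon w_{xy}\leq s\text{ for all }y\sim x\}
\]
be the set of traps. Then every $f\colon\Z^d\to\R$ that vanishes outside $B_n$ satisfies
\[
 \sum_{x\notin T}f(x)^2\leq M^2\bigl(s^{-1/2}+3n\,t^{-1/2}\bigr)^2\,\En(f).
\]
\end{prop}
\begin{proof}
For $y\in\Z^d$ put
\[
 D(y)=\sum_{e\subset Q_y}\sqrt{w_e}\,|\mathrm{d}f(e)| .
\]
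Each cube contains $M$ edges and each edge lies in at most $M$ cubes.
Hence $\|D\|_2^2\leq M^2\En(f)$ by the Cauchy--Schwarz inequality.
Moreover, if two sites $v,v'$ are joined inside $Q_y$ by a path whose conductances all exceed $u>0$, then telescoping along a self-avoiding such path gives
\begin{equation}\label{equ:telescope}
 |f(v)-f(v')|\leq u^{-1/2}D(y).
\end{equation}

\emph{Step 1: A good shell around each site.}
For $y\in B_n$ consider the $k$ disjoint shells $\{v\colon|v-y|_\infty=r\}\subset Q_y$ with $k\leq r<2k$.
At least one of them contains no edge with $w_e\leq t$. Choose one and call it $S_y$.
It is connected: each of its $2d$ faces is connected, faces perpendicular to different axes meet, and $d\geq2$.
By \eqref{equ:telescope}, any two values of $f$ on $S_y$ differ by at most $t^{-1/2}D(y)$.

\emph{Step 2: A chain of shells to the boundary.}
Let $\eone=(1,0,\ldots,0)$.
Two shells with radii $r,r'\in[k,2k)$ intersect if their centers differ by $k\eone$.
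Indeed, after a translation and a reflection we may assume that the centers are $0$ and $k\eone$, respectively, and that $r\leq r'$.
Then the site $(k-r',r,0,\ldots,0)$ lies on both shells.

Given $x\in B_n$, let $y_j=x+jk\eone$ and let $J\leq2n$ be the largest index with $y_J\in B_n$.
Consecutive shells among $S_{y_0},\ldots,S_{y_J}$ intersect.
The last one has radius at least $k$, so it contains a site outside $B_n$, where $f$ vanishes.
Step 1 now gives
\begin{equation}\label{equ:chain}
 \max_{v\in S_x}|f(v)|\leq t^{-1/2}\sum_{j=0}^{2n}D(x+jk\eone).
\end{equation}

\emph{Step 3: From a site to its shell.}
Let $x\in B_n\setminus T$ and pick $x'\sim x$ with $w_{xx'}>s$.
Exactly $4d-2$ edges leave the set $\{x,x'\}$.
Prolong each of them outwards to a straight half-line.
These half-lines are pairwise edge-disjoint, and each of them meets $S_x$ before it leaves $Q_x$.
Since fewer than $4d-2$ edges in $Q_x$ have $w_e\leq s$, one of the half-lines reaches $S_x$ through conductances larger than $s$ only.
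Adding the edge $\{x,x'\}$ if necessary, we obtain such a path from $x$ to $S_x$.
By \eqref{equ:telescope} and \eqref{equ:chain},
\[
 |f(x)|\leq s^{-1/2}D(x)+t^{-1/2}\sum_{j=0}^{2n}D(x+jk\eone).
\]
Take the $\ell^2$-norm over $x\in B_n\setminus T$ and use the triangle inequality.
Every translate of $D$ has norm at most $M\,\En(f)^{1/2}$, and $2n+1\leq3n$. This proves the claim.
\end{proof}

\section{Localization of the principal eigenvector}\label{sec:loc}
Fix an environment in which $\pi$ has no ties and the conclusions of Lemma \ref{lem:BC} hold.
Let $n$ be large, let $N$ be the dyadic number with $N/2<n\leq N$, and let $a,s,t,\theta$ be as in \eqref{equ:levels}.
Let $T\subset B_n$ be the set of traps at level $s$.
No two traps are neighbors, since otherwise the cube around either of them would contain $4d-1$ edges with $w_e\leq s$, contrary to Lemma \ref{lem:BC}\,\ref{item:few}.

\subsection{Proof of Theorem \ref{thm:Loc}}\label{subsec:ProofLoc}
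Write $\psi=\psi_1^{(n)}$, $\lambda=\lambda_1^{(n)}$ and $z=z_n$.
By \eqref{equ:upper} and Lemma \ref{lem:BC}\,\ref{item:deep} we have $\lambda\leq\pi_z\leq a\leq s$. In particular, $z$ is a trap.
Proposition \ref{prop:path} applies by Lemma \ref{lem:BC}\,\ref{item:few}.
Since $t\geq n^2s$ and $\En(\psi)=\lambda\leq a$, it yields
\begin{equation}\label{equ:outside}
 \sum_{y\notin T}\psi(y)^2\leq16M^2\,\frac{a}{s}=16M^2N^{-\sigma}.
\end{equation}

Now let $x\in T\setminus\{z\}$.
Then $x$ is not a neighbor of $z$, so Lemma \ref{lem:BC}\,\ref{item:gap} gives $\pi_x>(1+\theta)\pi_z\geq(1+\theta)\lambda$.
As $\theta\leq1$, this implies $\pi_x-\lambda\geq\theta\pi_x/2$, and the eigenvalue equation \eqref{equ:eigen} gives
\begin{equation}\label{equ:inside}
 |\psi(x)|\leq\frac{\pi_x}{\pi_x-\lambda}\,\max_{y\sim x}|\psi(y)|\leq\frac2\theta\,\max_{y\sim x}|\psi(y)| .
\end{equation}
We square this and sum over $x\in T\setminus\{z\}$.
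Every site $y$ that appears on the right lies outside $T$ and appears at most $2d$ times.
Together with \eqref{equ:outside} we obtain
\begin{equation}\label{equ:final}
 1-\psi(z)^2\leq\bigl(1+8d\,\theta^{-2}\bigr)\sum_{y\notin T}\psi(y)^2\leq CN^{6\eta-\sigma}.
\end{equation}
By \eqref{equ:param} the right-hand side is $o(N^{-\eps})$, and so it is eventually at most $n^{-\eps}$. \qed

\subsection{Asymptotics of the principal Dirichlet eigenvalue}\label{subsec:ProofCor}
\begin{proof}[Proof of Corollary \ref{cor:EigVal}]
We keep the notation of Section \ref{subsec:ProofLoc}.
Since $t\to0$, for large $n$ we have $\lambda\leq\pi_z\leq a=N^{-2-\sigma}t\leq n^{-2-\eps}$.
Equation \eqref{equ:eigen} at the site $z$ and Theorem \ref{thm:Loc} give
\begin{equation}\label{equ:eigval}
 \Bigl(1-\frac{\lambda}{\pi_z}\Bigr)|\psi(z)|\leq\max_{y\sim z}|\psi(y)|\leq n^{-\eps/2}.
\end{equation}
The lower bound follows, because $|\psi(z)|\geq1/2$ for large $n$.
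\end{proof}

\subsection{Higher eigenvectors}\label{subsec:ProofHigher}
\begin{proof}[Proof of Theorem \ref{thm:higher}]
Split the even sites of $B_{N/2}$ into $m$ classes of at least $\lfloor N^d/(2m)\rfloor$ sites each, and apply the proof of Lemma \ref{lem:BC}\,\ref{item:deep} to every class.
This shows that $\Pr$-a.s.\ $\pi_{z_{(m,n)}}\leq a$ for all large $n$.

For $j\leq m$ let $Z_j=\{z_{(1,n)},\ldots,z_{(j,n)}\}$.
These sites are traps, so no two of them are neighbors, and $\En(f)=\sum_{x\in Z_j}\pi_xf(x)^2$ for every $f$ supported in $Z_j$.
The Courant--Fischer formula therefore gives $\lambda_j^{(n)}\leq\pi_{z_{(j,n)}}\leq a$.
Hence \eqref{equ:outside} holds for $\psi_j^{(n)}$.
So does \eqref{equ:inside} for all $x\in T\setminus Z_j$, by Lemma \ref{lem:BC}\,\ref{item:gap} with $z=z_{(j,n)}$.
As in \eqref{equ:final}, we conclude that
\[
 \sum_{x\notin Z_j}\psi_j^{(n)}(x)^2\leq\beta:=CN^{6\eta-\sigma}\qquad(j\leq m).
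\]
By Bessel's inequality, $\sum_{j\leq m}\psi_j^{(n)}(x)^2\leq1$ for every $x$.
Sum this over the $m-1$ sites of $Z_{m-1}$.
Each $j<m$ contributes at least $1-\beta$, which leaves at most $(m-1)\beta$ for $j=m$.
Thus
\[
 \psi_m^{(n)}\bigl(z_{(m,n)}\bigr)^2\geq1-m\beta\geq1-n^{-\eps}
\]
for large $n$.
The lower bound for $\lambda_m^{(n)}$ follows from \eqref{equ:eigen} at the site $z_{(m,n)}$, exactly as in \eqref{equ:eigval}.
\end{proof}

\end{document}
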